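# When is a Lévy-driven moving average a semimartingale?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the causal moving averages of an arbitrary Lévy process without Gaussian part that are semimartingales in their natural filtration. They are exactly the sums of a multiple of the driving process and a process of finite variation, and this property is decided by one explicit integral. No moment, tail, symmetry or regularity assumption is made. The proof rests on three further results. A continuous non-Gaussian moving average that is a semimartingale has finite variation. A discontinuous càdlàg causal moving average without Gaussian part generates the filtration of its noise. Finally, an arc length criterion characterizes finite variation for all stochastically continuous infinitely divisible processes with stationary increments.

## 1. Introduction

Let $L=\sigma B+J$ be a two-sided Lévy process with $L_0=0$. Here $B$ is a Brownian motion and $J$ has no Gaussian part and Lévy measure $\rho$. Consider

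$$X_t=\int_{\mathbb R}\big(f(t-s)-f(-s)\big)\,dL_s,\qquad t\in\mathbb R. \tag{1}$$

We assume only that $f$ is measurable and that the integrals exist in the sense of [14]. Then $X$ has stationary increments and is continuous in probability [4, §2].

We call $f$ *causal* if it vanishes on $(-\infty,0)$ and is not a.e. zero on any interval $(0,\varepsilon)$. The second requirement is a normalization, obtained by shifting $L$ in time.

The *natural filtration* $\mathbb F^X$ is the usual augmentation of $\sigma(X_u-X_v:v\le u\le t)$, and $\mathbb F^L$ is defined in the same way. The semimartingale property refers to $(X_t)_{t\ge0}$. Path properties refer to a modification, and "finite variation" means finite variation on compact intervals. By Stricker's theorem, a semimartingale in any filtration containing $\mathbb F^X$ is an $\mathbb F^X$-semimartingale.

### 1.1. Previous results

For Brownian $L$, Knight [11, Theorem 6.5] characterized the $\mathbb F^L$-semimartingales. Jeulin and Yor [10] characterized the $\mathbb F^X$-semimartingales, which form a strictly larger class; see also [2].

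For noise with jumps, Basse and Pedersen [3] treated convolutions $\int_0^tf(t-s)\,dL_s$ in the filtration of the noise. Bender, Lindner and Schicks [6] treated square integrable fractional Lévy processes. The most general results are due to Basse-O'Connor and Rosiński. In [5] they reduced the $\mathbb F^L$-problem to a question of finite variation. In [4] they proved that $X$ has finite variation if $f$ is absolutely continuous and

$$\sigma^2\int f'(s)^2\,ds+\iint\big(|xf'(s)|\wedge|xf'(s)|^2\big)\,\rho(dx)\,ds<\infty .$$

They proved the converse when $L$ has infinite variation and

$$\limsup_{u\to\infty}\frac{u\int_{|x|>u}|x|\,\rho(dx)}{\int_{|x|\le u}x^2\,\rho(dx)}<\infty .$$

This excludes, in particular, every $L$ with infinite mean. Their results extend to mixed moving averages under a uniform tail condition. Grahovac, Kevei and Sauri [8, §2.2] recently relaxed the sufficient condition by treating large jumps separately.

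In the natural filtration, [5] shows that the Gaussian structure theory fails for general infinitely divisible processes. For example, such a process can be a nonconstant continuous martingale without having a Gaussian component. The decomposition in [5] applies to the natural filtration only when that filtration is already known to be the filtration of a driving noise. This is known for special kernels; see [18]. I know of no earlier characterization of $\mathbb F^X$-semimartingales among general kernels for any non-Gaussian $L$.

### 1.2. Results

Let $\mathbb D$ be the dyadic rationals and put $\Psi(y)=\sqrt{1+y^2}-1\asymp y^2\wedge|y|$. For $w\in\mathbb R^{\mathbb D}$ write $\Delta_{n,k}w=w(k2^{-n})-w((k-1)2^{-n})$ and

$$V(w)=\sup_n\sum_{k=1}^{2^n}|\Delta_{n,k}w|,\qquad e(w)=\sup_n\,2^{-n}\sum_{k=1}^{2^n}\Psi(2^n\Delta_{n,k}w).$$

Both expressions under the suprema increase with $n$, and $\Psi(V)\le e\le V$. The number $1+e(w)$ is the length of the graph of $w$ over $[0,1]$. If $w$ is càdlàg of finite variation, with singular part $d^sw$, then

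$$e(w)=\int_0^1\Psi(w'(u))\,du+|d^sw|((0,1]).$$

**Theorem 1.** *Let $\sigma=0$ and $\rho\ne0$, and let $f$ be causal. The following are equivalent.*

- (a) *$X$ is an $\mathbb F^X$-semimartingale.*
- (b) *$X$ is an $\mathbb F^L$-semimartingale.*
- (c) *$X-cL$ has finite variation for some constant $c$.*
- (d) *$f=c\mathbf 1_{[0,\infty)}+F$ a.e., for a constant $c$ and a càdlàg function $F$ of finite variation with*
$$\iint\big(1\wedge e(xF(s+\cdot))\big)\,\rho(dx)\,ds<\infty .$$

*One may take $c=f(0)$, using the càdlàg version of $f$.*

Thus the gap between the theorems of Knight and of Jeulin and Yor disappears for pure jump noise. Theorem 1 follows from the next three results.

**Theorem 2.** *Let $\rho\neq0$, with $\sigma$ and $f$ arbitrary. If $X$ is a continuous $\mathbb F^X$-semimartingale, then $X$ has finite variation.*

**Theorem 3.** *Let $\sigma=0$ and $\rho\ne0$, and let $f$ be causal. If $X$ is càdlàg but not a.s. continuous, then $\mathbb F^X=\mathbb F^L$.*

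No condition on the Fourier transform of $f$ is needed in Theorem 3.

**Theorem 4.** *Let $(X_t)_{t\in\mathbb R}$ be any infinitely divisible process with stationary increments that is continuous in probability, with $X_0=0$. Let $\nu$ be its Lévy measure on $\mathbb R^{\mathbb D}$, and let $\gamma(t)$ be the Gaussian variance of $X_t$. Then $X$ has finite variation if and only if*

$$\sup_n4^n\gamma(2^{-n})<\infty,\qquad \nu(e=\infty)=0,\qquad \int(1\wedge e)\,d\nu<\infty. \tag{2}$$

In particular, this solves the problem of [4] for all mixed moving averages (Corollary 7).

Theorem 2 cannot be proved by examining paths on bounded intervals, as our last result shows.

**Theorem 5.** *Let $\sigma=0$, $\rho(\mathbb R)=\infty$, $\mathbb EL_1=0$ and $\mathbb EL_1^2=1$. There is a continuous causal $f\in L^2$ such that, for every $T$, the law of $(X_t)_{0\le t\le T}$ is absolutely continuous with respect to Wiener measure.*

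By Girsanov's theorem, this process is a continuous semimartingale of infinite variation in the filtration generated by $(X_u)_{0\le u\le t}$. By Theorem 2, it is not an $\mathbb F^X$-semimartingale.

**Example: stable noise.** Let $L$ be $\alpha$-stable and put $\beta(s)=|dF|((s,s+1])$. Since $\Psi(V)\le e\le V$, the integrand in (d) is comparable to $1$ for $|x|>1/\beta(s)$, and equals $e(xF(s+\cdot))$ otherwise. Integrating in $x$ turns the condition in (d) into the following.

- For $\alpha<1$: $\int\beta(s)^\alpha ds<\infty$.
- For $\alpha=1$: $F$ is absolutely continuous and $\int_{\mathbb R}\int_s^{s+1}|F'(u)|\big(1+\log^+\frac{|F'(u)|}{\beta(s)}\big)\,du\,ds<\infty$.
- For $1<\alpha<2$: $F$ is absolutely continuous and $F'\in L^\alpha$.

The last condition is the one obtained for $\mathbb F^L$ in [5].

## 2. Finite variation

We use three known facts.

**(F1)** If $Y,Y'$ are independent symmetric processes and $V(Y+Y')<\infty$ a.s., then $V(Y)<\infty$ a.s. Indeed, $Y-Y'$ has the law of $Y+Y'$.

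**(F2)** Let $Y$ be a symmetric infinitely divisible process on $\mathbb D$ with no Gaussian part and Lévy measure $\nu$. Let $q:\mathbb R^{\mathbb D}\to[0,\infty]$ be a lower semicontinuous seminorm with $q(Y)<\infty$ a.s. Then $\nu(q>r)<\infty$ for some $r$. If $\nu(q>r)=0$ for some $r$, then $\mathbb Eq(Y)<\infty$. See [16, Lemmas 2.1–2.2] or [4, §5].

**(F3)** Let $Y$ be a symmetric infinitely divisible variable with no Gaussian part and Lévy measure $\eta$, and let $I=\int\Psi\,d\eta$. Then $c\min(I,I^{1/2})\le\mathbb E|Y|\le C\max(I,I^{1/2})$ with absolute constants [13].

The use of (F2) and (F3) follows [4]. The new point is to truncate the Lévy measure in path space and then use its shift invariance.

**Proof of Theorem 4.** By stationarity and continuity in probability, $X$ has finite variation if and only if $V(X)<\infty$ a.s.

*Reduction to the symmetric case.* Let $X'$ be an independent copy of $X$. Condition (2) is the same for $X$ and for $X-X'$. We must show that $V(X-X')<\infty$ a.s. implies $V(X)<\infty$ a.s.

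By Fubini's theorem there is a deterministic $h$ with $V(X-h)<\infty$ a.s. Choose $K$ so that $\Omega_0=\{V(X-h)\le K\}$ has probability at least $3/4$. Let $\mu_n$ be a median of $X_{2^{-n}}$. For each $k$, the event

$$|\Delta_{n,k}(X-h)|\ge|\mu_n-\Delta_{n,k}h|$$

has probability at least $1/2$, so its intersection with $\Omega_0$ has probability at least $1/4$. Taking expectations on $\Omega_0$ gives $\sum_k|\mu_n-\Delta_{n,k}h|\le4K$. Hence $2^n|\mu_n|\le4K+|h(1)-h(0)|$, and so $V(h)\le8K+|h(1)-h(0)|$. Thus $V(X)<\infty$ a.s.

From now on $X$ is symmetric. By (F1), its Gaussian and Poissonian parts can be treated separately. For the Gaussian part $G$,

$$\mathbb EV(G)=\sqrt{2/\pi}\,\sup_n2^n\gamma(2^{-n})^{1/2}.$$

By Fernique's theorem, this is finite if and only if $V(G)<\infty$ a.s. We may therefore assume $\gamma=0$.

*Sufficiency.* Write $X\overset d=X^1+X^2$ with independent symmetric terms whose Lévy measures are $\nu|_{\{e\le1\}}$ and $\nu|_{\{e>1\}}$. By (2), $X^2$ is a finite sum of paths with $V<\infty$. By (F3),

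$$\mathbb E|2^n\Delta_{n,k}X^1|\le C\Big(1+\int_{\{e\le1\}}\Psi(2^n\Delta_{n,k}w)\,\nu(dw)\Big).$$

Averaging over $k$ and letting $n\to\infty$ gives $\mathbb EV(X^1)\le C(1+\int(1\wedge e)\,d\nu)<\infty$.

*Necessity.* Let $V^*$ denote the variation on $\mathbb D\cap[-1,2]$. By (F2), choose $r$ with $\nu(V^*>r)<\infty$. Now write $X\overset d=X^1+X^2$ with Lévy measures $\nu|_{\{V\le r\}}$ and $\nu|_{\{V>r\}}$. Both terms have $V<\infty$ a.s. The second is compound Poisson and has exactly one summand with positive probability, unless it vanishes. Hence $\nu(V=\infty)=0$, that is, $\nu(e=\infty)=0$.

By (F2), $K=\mathbb EV(X^1)<\infty$. For each $n$ there is therefore $k\in\{1,\dots,2^n\}$ with $\mathbb E|2^n\Delta_{n,k}X^1|\le K$. By (F3),

$$\int_{\{V\le r\}}\Psi(2^n\Delta_{n,k}w)\,\nu(dw)\le K',$$

where $K'$ depends only on $K$.

Given $j\in\{1,\dots,2^n\}$, put $u=(j-k)2^{-n}$ and $\theta w=w(u+\cdot)-w(u)$. The map $\theta$ preserves $\nu$, by stationarity of increments. Moreover $\Delta_{n,k}\theta w=\Delta_{n,j}w$ and $V(\theta w)\le V^*(w)$. Thus

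$$\int_{\{V^*\le r\}}\Psi(2^n\Delta_{n,j}w)\,\nu(dw)\le K'\qquad\text{for every }j.$$

Averaging over $j$ and letting $n\to\infty$ gives $\int_{\{V^*\le r\}}e\,d\nu\le K'$. Since $\nu(V^*>r)<\infty$, (2) follows. ∎

**Lemma 6.** *Let $f$ be measurable. Suppose that for a.e. $s$ the limit $w_s(t)=\lim_{\mathbb D\ni r\downarrow t}f(s+r)$ exists for all $t$. Then, for a.e. $s$, $f(s+\cdot)=w_s$ a.e.*

*Proof.* Translation is continuous for local convergence in measure. So for each $t$ we have $w_s(t)=f(s+t)$ for a.e. $s$. Apply Fubini's theorem. ∎

Now consider a mixed moving average as in [4]:

$$X_t=\int_{\mathbb R\times\mathcal V}\big(f(t-s,v)-f(-s,v)\big)\,\mathcal W(ds,dv).$$

The infinitely divisible random measure $\mathcal W$ is homogeneous in $s$. Relative to $ds\,m(dv)$ it has Gaussian variance $\sigma^2(v)$ and Lévy measure $\rho_v$, not both zero.

**Corollary 7.** *This process has finite variation if and only if both of the following hold.*

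1. *For $m$-a.e. $v$, $f(\cdot,v)$ equals a.e. a càdlàg function $f_v$ of finite variation, which is absolutely continuous if $\sigma^2(v)>0$.*
2. *One has*
$$\int_{\mathcal V}\Big[\sigma^2(v)\|f_v'\|_2^2+\iint\big(1\wedge e(xf_v(s+\cdot))\big)\,\rho_v(dx)\,ds\Big]m(dv)<\infty.$$

*Proof.* Away from the zero path, $\nu$ is the image of $ds\,\rho_v(dx)\,m(dv)$ under $(s,x,v)\mapsto x(f(s+\cdot,v)-f(s,v))$. By Lemma 6, $\nu(e=\infty)=0$ if and only if $f_v$ exists for $m$-a.e. $v$ with $\rho_v\neq0$. The last integral in (2) is then the jump term above.

For the Gaussian term, the norms $2^n\|f(\cdot+2^{-n},v)-f(\cdot,v)\|_2$ increase with $n$. If they are bounded, then $s\mapsto V(f(s+\cdot,v))$ is locally integrable, so $f_v$ exists by Lemma 6. By the difference quotient characterization of Sobolev functions, they are bounded exactly when $f_v$ is absolutely continuous with $f_v'\in L^2$, and their limit is then $\|f'_v\|_2$. Apply monotone convergence. ∎

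## 3. Adding a jump

We return to (1) and assume $\rho\ne0$. Let $N$ be the Poisson process of jumps $(s,x)$ of $L$. Its intensity is $\Lambda=ds\,\rho(dx)$, and $\tilde N=N-\Lambda$. For an $L$-integrable function $h$,

$$\int h\,dL=\text{const}+\sigma\int h\,dB+\int_{\{|xh(s)|\le1\}}xh(s)\,d\tilde N+\int_{\{|xh(s)|>1\}}xh(s)\,dN. \tag{3}$$

For a functional $Z$ of $(B,N)$ and a point $z=(s,x)$, write $Z^z=Z(B,N+\delta_z)$. Mecke's formula [12, Theorem 4.1] states that $\mathbb E\sum_{z\in N}Z(z)=\int\mathbb EZ(z)^z\,\Lambda(dz)$ for measurable $Z(z)\ge0$. Consequently, an almost sure property of $(B,N)$ also holds for $(B,N+\delta_z)$, $\Lambda\otimes\mathbb P$-a.e. By (3), we have $\Lambda\otimes\mathbb P$-a.e.

$$X^z_t=X_t+x\big(f(t-s)-f(-s)\big),\qquad t\in\mathbb D. \tag{4}$$

Suppose that $X$ is càdlàg. By (4) and Lemma 6, $f$ has a càdlàg version, which is continuous if $X$ is continuous; compare [15]. We use this version from now on. Then (4) holds for all real $t$.

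**Lemma 8.** *Let $X$ be càdlàg and let $Z=\Phi(X,N)$ take values in $[0,\infty]$. Suppose that $\Phi$ is unchanged when a $C^1$ function is added to its first argument, and that $Z^z=Z$ $\Lambda\otimes\mathbb P$-a.e. Then $Z$ is a.s. constant.*

*Proof.* We may assume that $Z$ is bounded. Apply the Poincaré inequality $\operatorname{Var}Z\le\int\mathbb E(Z^z-Z)^2\Lambda(dz)$ [12, Theorem 18.7] conditionally on $B$. It shows that $Z$ is a function of $B$.

Take an orthonormal basis $(\psi_i)$ of $L^2(\mathbb R)$ in $C_c^\infty$. Put $g_i=\int\psi_i\,dB$ and $y_i=f*\psi_i-f*\psi_i(0)\in C^\infty$. The pair $(X-\sigma\sum_{i\le n}g_iy_i,\,N)$ is independent of $g_1,\dots,g_n$ and determines $Z$. Hence $Z$ is also independent of $B$. ∎

Let $D$ be the countable set of discontinuities of $f$, and let $H$ be the additive group it generates. Since $H$ is countable, a.s. no two distinct points of $N$ have times that differ by an element of $H$. For causal kernels the following formula is essentially contained in [5].

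**Lemma 9.** *If $X$ is càdlàg, then a.s., for all $t$,*
$$\Delta X_t=\sum_{(s,x)\in N}x\,\Delta f(t-s),$$
*and the sum has at most one nonzero term.*

*Proof.* The process $X$ has no fixed discontinuities. Hence (4) and Mecke's formula give, a.s., $\Delta X_{s+d}=x\Delta f(d)$ for all $(s,x)\in N$ and $d\in D$. These times $s+d$ are distinct.

Let $Z_\varepsilon$ be the supremum of $|\Delta X_t|$ over those $t\in(0,\varepsilon]$ that are not of this form. It satisfies the assumptions of Lemma 8, so it is constant. By stationarity, $Z_1$ is the maximum of $n$ copies of $Z_{1/n}$, so $Z_1=Z_{1/n}$. Right continuity at $0$ gives $Z_{1/n}\to0$. Thus there are no other jumps. ∎

## 4. Proof of Theorem 2

For $0<\delta\le1$ put

$$\nabla_\delta w(t)=\delta^{-1/2}\big(w(t+\delta)-w(t)\big),\qquad \varphi_\delta=\nabla_\delta f .$$

Then $\nabla_\delta X(t)=\int\varphi_\delta(t-s)\,dL_s$.

The idea is that a continuous martingale is nearly orthogonal to all translates of $\varphi_\delta$ in a bounded range, simultaneously. So no single jump of $L$ can contribute to it. Many remote jumps could still contribute together, as in Theorem 5. Stationarity lets us move their total contribution onto the jumps in one unit interval, where it is seen to be negligible. The argument is motivated by the fact that jump noise is more compressible than Gaussian noise; see [7].

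### 4.1. Two estimates

**Lemma 10.** *Let $h_n$ be continuous $L$-integrable functions such that the processes $Y^n_t=\int h_n(t-s)\,dL_s$ are continuous. If $\|Y^n\|_{L^2[0,2]}\to0$ in probability, then $\|h_n\|_2\to0$.*

*Proof.* First let $Y$ be an infinitely divisible vector in $\mathbb R^d$ with Lévy measure $\eta$, and put $I=\int(1\wedge|y|^2)\,\eta(dy)$. For a standard Gaussian vector $g$, let $Z=\int(1-\cos\langle g,y\rangle)\,\eta(dy)$. Then $\mathbb EZ\ge cI$, and $\|Z\|_2\le2I$ by Minkowski's inequality. The Lévy–Khintchine formula gives $\mathbb Ee^{-|Y|^2/2}\le\mathbb Ee^{-Z}$. By the Paley–Zygmund inequality,

$$\mathbb E(1\wedge|Y|^2)\ge\mathbb E(1-e^{-Z})\ge c'(1\wedge I),$$

where $c'>0$ does not depend on $d$.

Apply this to the vectors $m^{-1/2}(Y^n_{j/m})_{1\le j\le2m}$ and let $m\to\infty$. Put $q_n(s)=\int_0^2h_n(t-s)^2dt$. Fatou's lemma gives $\iint(1\wedge x^2q_n(s))\,\rho(dx)\,ds\to0$. Since $\rho\neq0$, it follows that $\int(1\wedge q_n)\to0$.

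Once $\int(1\wedge q_n)<1$, the integral of $h_n^2$ over every unit interval is less than $1$. Otherwise $q_n\ge1$ on an interval of length one. Then $q_n\le2$, and $2\|h_n\|_2^2=\int q_n\le2\int(1\wedge q_n)\to0$. ∎

**Lemma 11.** *Let $h\in L^2(\mathbb R)$ be continuous, let $I$ be a compact interval of length one, and put*
$$\Gamma(s)=\int_{\mathbb R}\nabla_\delta M(t)\,h(t-s)\,dt.$$

(i) *Suppose $M$ is a continuous martingale on $[0,T]$ with $\langle M\rangle_T\le R$, extended by constants on both sides. With $K=[-1,T]-I$,*
$$\mathbb E\sup_I|\Gamma|^3\le CR^{3/2}\,\|h\|_2^2\;\delta^{1/2}\sup_K|h|.$$

(ii) *Suppose $M$ is a two-sided Brownian motion and $h$ has compact support. Then*
$$\mathbb E\sup_I|\Gamma|^3\le C\delta^{1/2}\|h\|_2^3.$$

*Proof.* Let $k(u)=\delta^{-1/2}\int_{u-\delta}^uh$. Then

$$\|k\|_2\le\delta^{1/2}\|h\|_2,\qquad\|k'\|_2\le2\delta^{-1/2}\|h\|_2.$$

By the stochastic Fubini theorem, $\Gamma(s)=\int k(u-s)\,dM_u$, and $\Gamma$ is absolutely continuous with $\Gamma'(s)=-\int k'(u-s)\,dM_u$. Since $\sup_I|\Gamma|^3\le\int_I|\Gamma|^3+3\int_I\Gamma^2|\Gamma'|$,

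$$\mathbb E\sup_I|\Gamma|^3\le\Big(\mathbb E\int_I\Gamma^4\Big)^{1/2}\Big[\Big(\mathbb E\int_I\Gamma^2\Big)^{1/2}+3\Big(\mathbb E\int_I\Gamma'^2\Big)^{1/2}\Big].$$

In case (ii), the three expectations on the right are $3\|k\|_2^4$, $\|k\|_2^2$ and $\|k'\|_2^2$. In case (i), the last two are at most $R\|k\|_2^2$ and $R\|k'\|_2^2$. For the first, the Burkholder–Davis–Gundy inequality gives

$$\mathbb E\int_I\Gamma^4\le C\,\mathbb E\int_I\Big(\int_0^Tk(u-s)^2\,d\langle M\rangle_u\Big)^2ds\le CR^2\|k\|_2^2\;\delta\sup_Kh^2.$$

Substituting these bounds proves both claims. ∎

### 4.2. The proof

Let $X$ be a continuous $\mathbb F^X$-semimartingale. Then $f$ is continuous.

**Step 0: the decomposition is stationary.** For $r\in\mathbb R$, the process $\theta_rX=X_{r+\cdot}-X_r$ has the law of $X$, and its natural filtration is $(\mathcal F^X_{r+t})_t$. It is therefore a semimartingale. Its martingale part is obtained from $\theta_rX$ by a measurable map that does not depend on $r$.

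By uniqueness, these decompositions are consistent. They give $X=M+A$ on all of $\mathbb R$, with $M_0=A_0=0$. Here $A$ is continuous of finite variation, and $(M_{r+t}-M_r)_{t\ge0}$ is a continuous local martingale for every $r$. Moreover, *$(M,A,L)$ has jointly stationary increments*. This step is where the infinite past is used.

We record three consequences, as $\delta\to0$. Since $A$ is continuous and of finite variation,

$$\|\nabla_\delta A\|_{L^2[0,T]}\to0\quad\text{a.s.} \tag{5}$$

By stationarity, it follows that $\nabla_\delta A(0)\to0$ in probability. Finally, as for every continuous semimartingale [17],

$$\|\nabla_\delta X\|^2_{L^2[0,T]}\to\langle M\rangle_T\quad\text{in probability.} \tag{6}$$

**Step 1: $\limsup_{\delta\to0}\|\varphi_\delta\|_2<\infty$.** Otherwise there are $\delta_n,\varepsilon_n\to0$ with $\|\varepsilon_n\varphi_{\delta_n}\|_2\ge1$. By (6), this contradicts Lemma 10.

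**Step 2: $\langle M\rangle$ is deterministic.** Fix $T$. We claim that for every unit interval $I$,

$$\sup_{s\in I}\Big|\int_0^T\nabla_\delta X(t)\,\varphi_\delta(t-s)\,dt\Big|\to0\quad\text{in probability.} \tag{7}$$

Let $\bar M_t=M_{(t\vee0)\wedge T}$. By (5) and the continuity of $M$, we have $\mathbf 1_{[0,T]}\nabla_\delta X-\nabla_\delta\bar M\to0$ in $L^2(\mathbb R)$ a.s. By Step 1, it suffices to prove (7) with $\nabla_\delta\bar M$ in place of $\mathbf 1_{[0,T]}\nabla_\delta X$. By stopping, we may assume that $\langle M\rangle_T$ is bounded. Lemma 11(i) now applies, because $\delta^{1/2}\varphi_\delta=f(\cdot+\delta)-f\to0$ locally uniformly. This proves (7).

Choose $\delta_n\to0$ along which (6) holds a.s. and (7) holds a.s. for all $I=[j,j+1]$, $j\in\mathbb Z$. Put

$$Z=\limsup_n\|\nabla_{\delta_n}X\|_{L^2[0,T]},$$

so that $Z^2=\langle M\rangle_T$ a.s. For $\Lambda$-a.e. $z=(s,x)$, the convergence (7) along $(\delta_n)$ also holds a.s. for $X^z$. It is locally uniform, so we may evaluate it at the time $s$ of the added point. By (4),

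$$\|\nabla_{\delta_n}X^z\|^2_{L^2[0,T]}-\|\nabla_{\delta_n}X\|^2_{L^2[0,T]}=x\int_0^T\nabla_{\delta_n}(X^z+X)(t)\,\varphi_{\delta_n}(t-s)\,dt\to0.$$

Thus $Z^z=Z$. Adding a $C^1$ function to the path does not change $Z$ either. By Lemma 8, $Z$ is constant.

By stationarity, $\langle M\rangle_t=\kappa t$ for some $\kappa\ge0$. It remains to prove that $\kappa=0$. **Assume $\kappa>0$.** By Lévy's theorem, $W=M/\sqrt\kappa$ is a two-sided Brownian motion. Its increments are jointly stationary with $N$. Put $\zeta_\delta=\nabla_\delta W(0)$, a standard normal variable.

**Step 3: mass transport.** For $n\in\mathbb Z$ let

$$S_n=\{x:2^n\le|x|<2^{n+1}\},\qquad p_n=\rho(S_n),\qquad T_n=\sum_{j\ge n}p_j.$$

We claim that for every $h\in L^2(\mathbb R)$,

$$\Big|\mathbb E\Big[\zeta_\delta\int_{\mathbb R\times S_n}xh(-s)\,d\tilde N\Big]\Big|\le C\delta^{1/6}\,(p_n+p_n^2)^{2/3}\,2^n\|h\|_2. \tag{8}$$

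Both sides are continuous in $h$, so let $h$ be continuous with compact support. Since $\mathbb E\zeta_\delta=0$, we may replace $\tilde N$ by $N$. In the following, sums over $(s,x)$ run over the points of $N$ with $x\in S_n$. Using joint stationarity twice,

$$\begin{aligned}
\mathbb E\Big[\zeta_\delta\sum_{(s,x)}xh(-s)\Big]
&=\sum_{j\in\mathbb Z}\mathbb E\sum_{(s,x):\,s\in[j,j+1)}x\int_0^1\nabla_\delta W(t)\,h(t-s)\,dt\\
&=\sum_{j\in\mathbb Z}\mathbb E\sum_{(s,x):\,s\in[0,1)}x\int_{-j}^{1-j}\nabla_\delta W(t)\,h(t-s)\,dt\\
&=\mathbb E\sum_{(s,x):\,s\in[0,1)}x\,\Gamma(s).
\end{aligned}$$

Here $\Gamma$ is as in Lemma 11(ii), with $W$ in place of $M$. Let $\Pi=N([0,1)\times S_n)$. By Hölder's inequality, the last expression is at most $2^{n+1}\|\Pi\|_{3/2}\,\|\sup_{[0,1]}|\Gamma|\|_3$ in absolute value. Since $\mathbb E\Pi^{3/2}\le\mathbb E\Pi^2=p_n+p_n^2$, (8) follows. No independence between $W$ and $N$ was used.

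**Step 4: the jumps contribute nothing.** Let $Y_\delta=\nabla_\delta X(0)$. Then $Y_\delta-\sqrt\kappa\,\zeta_\delta\to0$ in probability, so $Y_\delta$ converges in law to $\mathcal N(0,\kappa)$. Put

$$I_\delta=\iint\big(1\wedge x^2\varphi_\delta(s)^2\big)\,\rho(dx)\,ds.$$

The convergence criterion for infinitely divisible laws [9, VII.2.9] gives

$$\Lambda\{|x\varphi_\delta(s)|>1\}\to0,\qquad\sigma^2\|\varphi_\delta\|_2^2+I_\delta\to\kappa. \tag{9}$$

We show that $I_\delta\to0$. Fix $m\in\mathbb N$, put $h_n=\varphi_\delta\mathbf 1_{\{|\varphi_\delta|\le2^{-n}\}}$, and define

$$U_\delta=\sum_{n\ge-m}\int_{\mathbb R\times S_n}xh_n(-s)\,d\tilde N.$$

The integrand is bounded by $2$. Hence $v_\delta:=\mathbb EU_\delta^2\le4I_\delta$ and $\mathbb EU_\delta^4\le4v_\delta+3v_\delta^2$. By (3), $U_\delta$ and $Y_\delta-U_\delta$ are independent, since they use disjoint regions of the Poisson process.

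To sum (8) over $n$ we need two bounds. Summing a geometric series gives

$$\sum_nT_n4^n\|h_n\|_2^2=\iint\varphi_\delta(s)^2\sum_n4^n\mathbf 1\{2^n\le|x|\wedge|\varphi_\delta(s)|^{-1}\}\,\rho(dx)\,ds\le\tfrac43I_\delta.$$

Omitting terms with $p_n=0$, we also have

$$\sum_{n\ge-m}p_nT_n^{-2/3}\le\int_0^{T_{-m}}y^{-2/3}\,dy<\infty.$$

Now $p_n^{2/3}\le(p_nT_n^{-2/3})^{1/2}\,T_n^{1/2}$, and $p_n\le T_{-m}$ for $n\ge -m$. Therefore (8) and the Cauchy–Schwarz inequality give

$$|\mathbb E\zeta_\delta U_\delta|\le C_m\delta^{1/6}I_\delta^{1/2}\to0. \tag{10}$$

Let $(\zeta,U)$ be any subsequential limit in law of $(\zeta_\delta,U_\delta)$. Fourth moments are bounded, so first and second moments converge. Also $\mathbb EU=0$, and $\sqrt\kappa\,\zeta-U$ is independent of $U$. Hence $\mathbb EU^2=\sqrt\kappa\,\mathbb E\zeta U$, which is $0$ by (10). Thus $v_\delta\to0$.

If $x\in S_n$ and $|x\varphi_\delta(s)|\le1$, then $h_n(s)=\varphi_\delta(s)$. Consequently,

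$$I_\delta\le v_\delta+\Lambda\{|x\varphi_\delta(s)|>1\}+\|\varphi_\delta\|_2^2\int_{|x|<2^{-m}}x^2\,\rho(dx).$$

Let $\delta\to0$ and then $m\to\infty$, using (9) and Step 1. We obtain $I_\delta\to0$. If $\sigma=0$, this contradicts (9).

**Step 5: the case $\sigma>0$.** Write $X=G+P$, where $G$ and $P$ are driven by $\sigma B$ and $J$. Since $P-G$ has the law of $X$, both $G$ and $P$ are continuous.

As $I_\delta\to0$, (3) gives constants $b_\delta$ with $\nabla_\delta P(0)-b_\delta\to0$ in probability. The variable $\nabla_\delta G(0)$ is centered Gaussian and $Y_\delta\to\mathcal N(0,\kappa)$ in law, so $b_\delta\to0$. Thus, for each $t$,

$$\nabla_\delta(M-G)(t)=\nabla_\delta(P-A)(t)\to0\quad\text{in probability.}$$

By Step 1, the left side has fourth moments bounded uniformly in $t$ and small $\delta$. Hence $\mathbb E\|\nabla_\delta(M-G)\|_{L^2[0,2]}^2\to0$. Together with (5), this gives $\|\nabla_\delta P\|_{L^2[0,2]}\to0$ in probability. Lemma 10, applied to $J$, yields $\|\varphi_\delta\|_2\to0$. This again contradicts (9).

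Hence $\kappa=0$ and $X=A$. ∎

## 5. Proofs of Theorems 3 and 1

**Proof of Theorem 3.** Causality gives $\mathbb F^X\subset\mathbb F^L$. By Lemma 9, $D$ is nonempty. Put $a=\inf D\ge0$, fix $t$, and let $r=t-a$.

*Recovering the noise up to time $r$.* Group the jump times of $X$ in $(-\infty,t]$ into classes modulo $H$. By Lemma 9, each class equals $(s+D)\cap(-\infty,t]$ for exactly one point $(s,x)\in N$. Every point with $s<r$ gives a nonempty class.

The class determines the point. Its infimum is $s+a$, and $x=\Delta X_\tau/\Delta f(\tau-s)$ for any $\tau$ in the class. The jump times can be enumerated by $\mathcal F^X_t$-measurable variables, and this reconstruction uses only countably many operations. So the restriction of $N$ to $(-\infty,r)\times\mathbb R$ is $\mathcal F^X_t$-measurable. Since $\sigma=0$, so are all increments of $L$ on $(-\infty,r]$. If $a=0$, we are done.

*Recovering the noise on $(r,t]$.* Let $a>0$, and let $\mathcal H$ be the set of $h\in L^2[r,t]$ such that $\int_r^th\,dL$ is $\mathcal F_t^X$-measurable. On a bounded interval, convergence of integrands in $L^2$ implies convergence of the integrals in probability. Hence $\mathcal H$ is a closed subspace. For $u\in[r,t]$,

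$$\int_r^tf(u-s)\,dL_s=X_u-X_r-\int_{-\infty}^r\big(f(u-s)-f(r-s)\big)\,dL_s,$$

so $f(u-\cdot)\in\mathcal H$.

If $y\perp\mathcal H$, then $\int_r^uf(u-s)y(s)\,ds=0$ for all $u\in[r,t]$. Titchmarsh's convolution theorem says that if a convolution of two integrable functions on $[0,a]$ vanishes there, then the factors vanish a.e. on initial intervals of total length at least $a$. Since $f$ vanishes on no initial interval, $y=0$. Thus $\mathcal H=L^2[r,t]$, and all increments of $L$ up to time $t$ are $\mathcal F^X_t$-measurable. ∎

**Proof of Theorem 1.** Clearly (c) implies (b), and (b) implies (a) by Stricker's theorem. The process $X-cL$ has kernel $f-c\mathbf 1_{[0,\infty)}$, so (c) and (d) are equivalent by Corollary 7.

Assume (a). Then $X$ and $f$ are càdlàg. If $X$ is continuous, then $f(0)=0$ and Theorem 2 gives (c). Otherwise Theorem 3 gives (b).

The passage from (b) to (c) is contained in [5, Theorem 3.1]; we recall the argument. By Lemma 9, the semimartingale $X-f(0)L$ does not jump at the jump times of $L$. Remove its jumps of modulus greater than one, and let $M+A$ be the canonical decomposition of what remains. The jump times of $L$ are totally inaccessible. So the predictable process $A$ does not jump at them, and hence neither does $M$.

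Every $\mathbb F^L$-local martingale starting at zero is an integral with respect to $\tilde N$ [9, III.4.34]. It is therefore purely discontinuous and can jump only when $L$ does. Thus $M=0$, which proves (c) with $c=f(0)$. ∎

## 6. Proof of Theorem 5

We give each frequency its own long stretch of the past.

**The kernel.** Let $\omega_i=\sum_{j\le i}1/j$, $m_i=\omega_{i+1}-\omega_i$ and $\tau_i=2\pi/\omega_i$. For $\lambda\in\tau_i\mathbb N$, the vector

$$\sqrt{2/\lambda}\int_0^\lambda(\cos\omega_is,\ \sin\omega_is)\,dL_s \tag{11}$$

has identity covariance and is a normalized sum of i.i.d. centered vectors, one for each period.

These summands have densities. Indeed, with probability tending to one as $\varepsilon\to0$, a period contains at least two jumps of modulus greater than $\varepsilon$. Given the number and sizes of such jumps, their times are independent and uniform. The sum of independent uniform points on two circles has a density.

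By Prokhorov's central limit theorem in total variation (see [1]), we can therefore choose $\lambda=\lambda_i\ge i^2$ so that the law of (11) is within $2^{-i}$ of the standard Gaussian law in total variation. Choose $a_i,b_i\in\tau_i\mathbb Z$ with

$$a_1=0,\qquad i\le b_i-a_i-\lambda_i\le i+2\pi,\qquad a_{i+1}\ge b_i+i+1.$$

Put $c_i^2=2m_i/(\pi\lambda_i)$ and

$$f=\sum_if_i,\qquad f_i(s)=c_i\omega_i^{-1}\sin(\omega_is)\,\mathbf 1_{[a_i,b_i]}(s).$$

Then $f$ is continuous and causal, and $\|f\|_2^2\le C\sum_im_i\omega_i^{-2}<\infty$.

**The decomposition.** Fix $T$ and an integer $i_0>T$. On $[0,T]$, the moving average with kernel $f_i$ has derivative $\int f_i'(u-s)\,dL_s$. It uses only the noise in $K_i=[-b_i,T-a_i]$. For $i\ge i_0$, this interval is disjoint from all the other $K_j$.

For such $i$, the noise in $[-a_i-\lambda_i,-a_i]$ contributes exactly

$$\sqrt{m_i/\pi}\,(\xi_i\cos\omega_iu+\eta_i\sin\omega_iu)$$

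to the derivative. The vectors $(\xi_i,\eta_i)$ are independent and distributed as in (11). The rest of $K_i$ contributes variance at most $c_i^2(T+i+2\pi)$, which is summable in $i$. Hence $X=Z+R$ on $[0,T]$, where

$$Z_t=\sum_{i\ge i_0}\sqrt{m_i/\pi}\int_0^t(\xi_i\cos\omega_iu+\eta_i\sin\omega_iu)\,du,$$

and $R$ is independent of $Z$ and has paths in the Cameron–Martin space.

By the Cameron–Martin theorem, it suffices to treat $Z$. By Kakutani's theorem, the law of $Z$ is absolutely continuous with respect to that of the same series $Z^*$ with i.i.d. standard Gaussian coefficients.

**The Gaussian series.** By Plancherel's formula,

$$\mathbb EZ^*_sZ^*_t=s\wedge t+\int_0^s\!\!\int_0^tr(u-v)\,du\,dv,$$

where

$$\pi r(u)=\sum_{i\ge i_0}\int_{\omega_i}^{\omega_{i+1}}(\cos\omega_iu-\cos\omega u)\,d\omega-\int_0^{\omega_{i_0}}\cos\omega u\,d\omega.$$

The function $r$ is locally bounded because $\sum m_i^2<\infty$. By Shepp's theorem [19, Theorem 1], the law of $Z^*$ is equivalent to Wiener measure provided that $-1$ is not an eigenvalue of the kernel $r(u-v)$ on $L^2[0,T]$. For real $h\in L^2[0,T]$ and $\hat h(\omega)=\int_0^Te^{\mathrm i\omega u}h(u)\,du$,

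$$\|h\|_2^2+\iint r(u-v)h(u)h(v)\,du\,dv=\frac1\pi\sum_{i\ge i_0}m_i|\hat h(\omega_i)|^2.$$

If this vanishes, then $\hat h$ vanishes at all $\omega_i$ with $i\ge i_0$, and $\omega_i\sim\log i$. A nonzero entire function of exponential type has only $O(y)$ zeros of modulus at most $y$. Hence $h=0$. ∎

## 7. Noise with both a Gaussian part and jumps

The assumption $\sigma=0$ cannot be dropped from Theorem 1. Define $(a_k)$ by $\sum_ka_kz^k=(z-\frac12)/(1-\frac z2)$, and let $f=\sum_ka_k\mathbf 1_{[k,\infty)}$. Let $L$ be a Brownian motion plus a Poisson process, and write $X=G+P$ as in Step 5. The power series has modulus one on the unit circle, so $G$ is a Brownian motion. The independent process $P$ has finite variation. Thus (a) holds, while (c) fails by Corollary 7.

Nevertheless, our results cover two main cases when $\sigma>0$ and $\rho\ne0$. If $f$ is continuous, then by Lemma 9 and Theorem 2, $X$ is an $\mathbb F^X$-semimartingale exactly when it has finite variation, which Corollary 7 decides. The second case includes all causal càdlàg kernels with $f(0)\neq0$.

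**Corollary 12.** *Let $\sigma>0$ and $\rho\neq0$. Let $f$ be causal and càdlàg with $\inf D=0$. Then $X$ is an $\mathbb F^X$-semimartingale if and only if (d) holds and $G$ is an $\mathbb F^G$-semimartingale.*

The condition on $G$ is the one characterized in [2, 10].

*Proof.* Suppose that $X$ is an $\mathbb F^X$-semimartingale. The recovery of $N$ in the proof of Theorem 3 does not use $\sigma=0$, so $\mathbb F^J\subset\mathbb F^X$. Hence $\mathbb F^X$ is generated by $G$ and $J$. Since $(-G,J)$ has the law of $(G,J)$, the process $P-G$ is also a semimartingale in this filtration. So are $G$ and $P$. Apply Stricker's theorem and Theorem 1.

Conversely, $G$ and $P$ remain semimartingales in the filtration generated by $G$ and $J$, by independence. Apply Stricker's theorem again. ∎

For causal kernels, the only case not decided here is that of a noise with both a Gaussian part and jumps, together with a discontinuous kernel with $\inf D>0$.

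## References

1. V. Bally and L. Caramellino, Asymptotic development for the CLT in total variation distance, *Bernoulli* 22 (2016).
2. A. Basse, Gaussian moving averages and semimartingales, *Electron. J. Probab.* 13 (2008), 1140–1165.
3. A. Basse and J. Pedersen, Lévy driven moving averages and semimartingales, *Stochastic Process. Appl.* 119 (2009).
4. A. Basse-O'Connor and J. Rosiński, Characterization of the finite variation property for a class of stationary increment infinitely divisible processes, *Stochastic Process. Appl.* 123 (2013); arXiv:1201.4366.
5. A. Basse-O'Connor and J. Rosiński, On infinitely divisible semimartingales, *Probab. Theory Related Fields* 164 (2016), 133–163.
6. C. Bender, A. Lindner and M. Schicks, Finite variation of fractional Lévy processes, *J. Theoret. Probab.* 25 (2012).
7. J. Fageot, A. Fallah and T. Horel, Entropic compressibility of Lévy processes, arXiv:2009.10753.
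8. D. Grahovac, P. Kevei and O. Sauri, Path properties of Lévy driven mixed moving average processes, arXiv:2602.01735.
9. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
10. T. Jeulin and M. Yor, Moyennes mobiles et semimartingales, *Séminaire de Probabilités XXVII*, Springer, 1993.
11. F. B. Knight, *Foundations of the Prediction Process*, Oxford University Press, 1992.
12. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
13. M. B. Marcus and J. Rosiński, $L^1$-norm of infinitely divisible random vectors and certain stochastic integrals, *Electron. Commun. Probab.* 6 (2001).
14. B. S. Rajput and J. Rosiński, Spectral representations of infinitely divisible processes, *Probab. Theory Related Fields* 82 (1989), 451–487.
15. J. Rosiński, On path properties of certain infinitely divisible processes, *Stochastic Process. Appl.* 33 (1989).
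16. J. Rosiński and G. Samorodnitsky, Distributions of subadditive functionals of sample paths of infinitely divisible processes, *Ann. Probab.* 21 (1993).
17. F. Russo and P. Vallois, Elements of stochastic calculus via regularization, *Séminaire de Probabilités XL*, Springer, 2007.
18. O. Sauri, Invertibility of infinitely divisible continuous-time moving average processes, arXiv:1505.00196.
19. L. A. Shepp, Radon–Nikodym derivatives of Gaussian measures, *Ann. Math. Statist.* 37 (1966).
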